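\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\bf C}}
\def\PP{{\bf P}}
\def\del{{\partial}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{definition}[lemma]{DEFINITION}

\title[Division and the canonical special fibration]
{Division of pluricanonical forms and\\ the canonical special fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective manifold is special if no line subsheaf of its sheaf of
$p$-forms, $p>0$, has Kodaira dimension $p$. By work of Campana and
of Lu, every projective manifold has a unique fibration whose general
fibers are the largest special subvarieties through its general points.
No nontrivial special suborbifold passes through a general point of the
orbifold base.

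We give a short proof of this theorem, including the additivity of Kodaira
dimensions on which it rests. Additivity is obtained by applying Skoda's
division theorem on a fiber power and restricting to the diagonal.
Multiple fibers play no part in the construction, and we use no flattening,
Kawamata covers, weak positivity or Chow spaces.
\end{abstract}

\maketitle

\section{Introduction and acknowledgements}

This paper gives a simpler proof of the main theorem of Lu
\cite[Theorem 4.1]{Lu}, restated as Theorem~\ref{Main} below. The fibration
it describes is Campana's core \cite{Ca04}. Lu obtains it from Campana's
quotient by chains of special subvarieties and an orbifold form of the
weak positivity theorem of Kawamata and Viehweg.

The shortest earlier proof we know is Campana's second one, which starts
from a fibration of general type of maximal dimension
(\cite{Ca04}, \cite[Th\'eor\`eme 10.1]{Ca11}). It has three substantial
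ingredients: (i) models prepared by flattening, on which the orbifold bases
of composed fibrations can be compared; (ii) weak positivity of direct images
with orbifold boundaries; (iii) Chow space theory, to assemble fibrations
of the fibers into a fibration of the total space. The method of Popa and
Schnell \cite{PS} shortens the proof of weak positivity, but does not touch
(i) or (iii). The full orbifold Iitaka conjecture, a much deeper statement
than is needed here, has recently been announced in \cite{OA}.

We keep Campana's outline and remove all three ingredients. The main point
is that if a pluricanonical form on the base of a fibration is holomorphic
on the total space, then Skoda's $L^2$ estimate forces its quotients to be
holomorphic there too (Theorem~\ref{div}). So no multiplicities have to be
tracked, and any smooth model will do. This and one computation in a
Frobenius chart replace (i) and (ii). Galois descent of a vector space
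replaces (iii). Besides Skoda's theorem, we use only resolution of
singularities and textbook facts.

Several ideas are borrowed. Fiber powers are Viehweg's \cite{Vi}. Using a
pluricanonical section as its own weight is a familiar device, see
\cite{BP}. Its algebraic counterpart appears in \cite{Vi, PS}, and our bound
$m(p+1)$ is that of \cite{PS}. Siu \cite{Si} applied Skoda's theorem to
pluricanonical forms in order to study finite generation. Our restriction to
the diagonal is a form, for sections, of the pseudoeffectivity of the relative
canonical bundle minus the ramification divisor, see \cite{CP, Dr}.
The statements of Section~2 are due to Bogomolov \cite{Bo} and Campana
\cite{Ca04}; see also \cite{Lu} and \cite[\S 2]{BJR}. We prove them so that
the argument is complete.

\section{Preliminaries on fibrations and line sheaves}

Manifolds are connected and complex projective unless stated otherwise,
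and line bundles are written additively. A fibration $f:X\dra Y$ is a
dominant rational map of manifolds with $\CC(Y)$ algebraically closed in
$\CC(X)$. Two fibrations are identified if they give the same subfield.

As usual in this subject, ``general'' means outside countably many proper
subvarieties. Concretely, we fix a countable algebraically closed field
$k\subset\CC$ over which the given fibrations are defined, and call a point
general if it lies on no proper subvariety defined over $k$.

Let $p=\dim Y$, and let $L_f$ be the saturation of $f^*K_Y$ in $\Omega^p_X$.
It is a line bundle, and a subbundle outside codimension two. Thus
$H^0(X,mL_f)$ consists of the holomorphic sections of
$(\Omega_X^p)^{\otimes m}$ that lie generically in $f^*(mK_Y)$. By Hartogs'
theorem, holomorphic covariant tensors stay holomorphic under meromorphic
pullback. So this space is unchanged by modifications, and the same holds
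after twisting by a line bundle on $X$.

If $f$ is holomorphic, then $L_f=f^*K_Y$ wherever $f$ is a submersion.
Hence every section of $mL_f$ comes from a rational $m$-canonical form on
$Y$, and $\kappa(L_f)\le p$. We call sections $\sigma_0,\dots,\sigma_e$ of a
line bundle \emph{independent} if $\sigma_0\ne0$ and the ratios
$\sigma_i/\sigma_0$, $i>0$, are algebraically independent.

\begin{definition}
The fibration $f$ is of general type if $\kappa(L_f)=\dim Y$; this includes
the constant map. A variety is special if its smooth models have no line
subsheaf $L\subset\Omega^p$ with $\kappa(L)=p>0$.
\end{definition}

The second condition is written $\kappa'_+=0$ in \cite{Lu}. For holomorphic
$f$ and a prime divisor $D\subset Y$, let $m^f(D)$ be the least multiplicity
in $f^*D$ of a component dominating $D$. The orbifold base is
$Y^\del=(Y,D^f)$, where $D^f=\sum_D(1-1/m^f(D))D$.

\begin{prop}\label{Bog}
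{\rm (I)} $X$ is special if and only if its only fibration of general type
is the constant one.

{\rm (II)} Let $f:X\ra Y$ be a holomorphic fibration. The $m$-canonical forms
on $Y$ given by $H^0(X,mL_f)$ have poles bounded by $mD^f$. In particular,
$K_Y+D^f$ is big if $f$ is of general type.
\end{prop}

{\bf Proof}: (I) Let $L\subset \Omega^p_X$ be a line subsheaf with
$\kappa(L)=p>0$. Pass to its saturation and take independent
$\sigma_0,\dots,\sigma_p\in H^0(aL)$, with ratios $t_i$. On some manifold
generically finite over $X$, the $\sigma_i$ become $a$-th powers of
proportional holomorphic $p$-forms $\omega_i$. These are closed, so
differentiating $\omega_i=t_i^{1/a}\omega_0$ gives $dt_i\wedge\omega_0=0$.
Therefore $L$ is generically spanned by $dt_1\wedge\dots\wedge dt_p$. So
$L=L_f$, where $f$ is given by the algebraic closure of $\CC(t_1,\dots,t_p)$
in $\CC(X)$, and $f$ is of general type. The converse is clear.

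(II) Take a component of $f^*D$ of multiplicity $e=m^f(D)$ dominating $D$.
Near its general point, $f=(x_1^e,x_2,\dots,x_p)$ in suitable coordinates.
A pole of order $b$ along $D$ has holomorphic pullback only if
$eb\le m(e-1)$. \qed

\begin{lemma}\label{hol}
Let $f:X\dra Y$ be of general type. After modifying $Y$ only, there is a
simple normal crossing divisor $B\subset Y$ such that $f$ restricts to a
proper holomorphic submersion from a Zariski open subset of $X$ onto
$Y\setminus B$.
\end{lemma}

{\bf Proof}: Let $\pi:X'\ra X$ be a modification with $f'=f\pi$ holomorphic.
Take $0\ne\sigma\in H^0(X,aL_f)$ and write $\pi^*\sigma=f'^*\omega$. Let
$Y_0$ be a dense Zariski open set over which $f'$ is a submersion and $\omega$
has no zeros or poles. Over $Y_0$, the vectors annihilating $f'^*\omega$ are
exactly those of $\ker df'$, so $\ker d\pi\subset\ker df'$. Thus $f'$ is
locally constant there on the fibers of $\pi$. These fibers are connected,
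so any of them that meets $f'^{-1}(Y_0)$ is mapped to a point. Hence
$f'^{-1}(Y_0)=\pi^{-1}(X_0)$ with $X_0$ open, and $f'$ descends to a proper
submersion $X_0\ra Y_0$. Now resolve $Y\setminus Y_0$. \qed

\begin{lemma}\label{res}
Let $f:X\ra Y$ be a holomorphic fibration of general type. Let $\nu:V\ra X$
be a morphism from a manifold, not necessarily defined over $k$, such that
$f\nu(V)$ contains a general point $y$ of $Y$. Then the fibration $f_V$ given
by the Stein factorization of $f\nu$ is of general type. In particular,
$f\nu$ is constant if $V$ is special.
\end{lemma}

{\bf Proof}: Put $d=\dim f\nu(V)$. The pair $(V,\nu)$ is defined over a
finitely generated extension of $k$. So $V$ is the fiber at a general point
$\tau$ of a smooth family $\mathcal V\ra\Lambda$ over a smooth affine variety,
and $\nu$ extends to $\nu:\mathcal V\ra X$, all defined over $k$. The map
$\phi=f\nu:\mathcal V\ra Y$ is dominant, because its image contains $y$. No
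proper $k$-subvariety of $\mathcal V$ contains $V$. So there is a point $v\in V$,
lying over the smooth locus of $f$, at which $d\phi$ has rank $p$ and
$d\phi|_{TV}$ has rank $d$.

Choose $\xi_1,\dots,\xi_{p-d}\in T_\tau\Lambda=T_v\mathcal V/T_vV$ mapping to a
basis of $T_{\phi(v)}Y/d\phi(T_vV)$. Lift them locally to holomorphic vector
fields $\tilde\xi_i$ along $V$. For a local section $\lambda$ of $L_f$, set
\[
\rho(\lambda)=(\nu^*\lambda)(\tilde\xi_1,\dots,\tilde\xi_{p-d},\,\cdot\,)|_{TV}
\ \in\ \Omega^d_V. \tag{$*$}
\]
On a dense open subset of $V$, the form $\nu^*\lambda$ lies in $\phi^*K_Y$.
It therefore vanishes whenever $d+1$ of its arguments are tangent to $V$,
and $\rho$ does not depend on the lifts. For the same reason $\rho$ takes
values in $L_{f_V}$. We get a map $\nu^*L_f\ra L_{f_V}$ of line bundles on $V$,
nonzero at $v$.

Take independent $\sigma_0,\dots,\sigma_p\in H^0(aL_f)$ defined over $k$.
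Since $y$ is general, $\sigma_0$ has no zero over $y$ and the ratios are local
coordinates at $y$. Hence $\kappa(L_{f_V})\ge\kappa(V,\nu^*L_f)\ge d$. \qed

\section{Additivity of Kodaira dimension by division}

For a holomorphic fibration $f:X\ra Y$, we write $X_y$ for the fiber over $y$.
If $f$ factors through a fibration $g$ and $y$ is general, we write $g_y$ for
the fibration induced by $g$ on $X_y$. The next theorem is Campana's orbifold
additivity \cite{Ca04}, expressed by line sheaves. It includes an affirmative
answer to \cite[Question 3.1]{Lu}.

\begin{theorem}\label{add}
Let $f:X\ra Y$ be a holomorphic fibration of general type that factors through
a fibration $g:X\dra Z$. Then, for general $y\in Y$,
\[
\kappa(L_g)\ \ge\ \dim Y+\kappa(L_{g_y}).
\]
\end{theorem}

We deduce it from a division theorem whose bound does not depend on the
dimension of $X$ or $Z$.

\begin{theorem}\label{div}
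Let $g:X\dra Z$ be a nonconstant fibration. Let $A$ be a line bundle on $X$
generated by sections $s_0\neq0,s_1,\dots,s_p$, $p\ge1$, whose ratios
$t_i=s_i/s_0$ lie in $\CC(Z)$. If $m\ge1$ and $l>m(p+1)$, then
\[
H^0(X,mL_g+lA)=\sum_{i=0}^p s_i\,H^0(X,mL_g+(l-1)A).
\]
\end{theorem}

Our only analytic input is the following case of Skoda's theorem \cite{Sk};
see also \cite[Th\'eor\`eme 6.2]{De} and \cite[Theorem 2.1]{Va}.

\smallskip
\noindent (S) \emph{Let $Z_0$ be a Stein manifold of positive dimension, and $H$
a line bundle on it with a smooth hermitian metric $h$ of semipositive curvature.
Let $t_0,\dots,t_p$ be holomorphic functions without common zeros, put
$|t|^2=\sum|t_i|^2$, and let $\beta>p\ge1$. If $\omega\in H^0(K_{Z_0}+H)$ and
$\int|\omega|_h^2|t|^{-2\beta-2}<\infty$, then $\omega=\sum t_i\omega_i$ with
$\omega_i\in H^0(K_{Z_0}+H)$ and $\int|\omega_i|_h^2|t|^{-2\beta}<\infty$.}
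\smallskip

{\bf Proof of Theorem~\ref{div}}: We may assume that $g$ is holomorphic.
Put $q=\dim Z$. A \emph{slice} is a morphism $j:S\ra X$ from a manifold of
dimension $q$ such that $gj$ is surjective. General complete intersections
provide examples. Pulling back tensors to a slice takes holomorphic sections of
$mL_g+lA$ to holomorphic sections of $mK_S+l\,j^*A$.

Let $0\ne U\in H^0(X,mL_g+lA)$. Since $s_0$ has no zero on the general fiber of
$g$, we have $U=s_0^l\,g^*\omega$ for a rational $m$-canonical form $\omega$ on
$Z$. Choose an affine open set $Z_0\subset Z$ on which the $t_i$ are regular and
$\omega$ has no zeros or poles. The measure
\[
\mu=|\omega|^{2/m}\,|t|^{-2l/m}
\]
has finite mass, because its pullback to a slice is the continuous volume form
$|j^*U|^{2/m}|s|^{-2l/m}$.

Give $H=(m-1)K_{Z_0}$ the flat metric $h=|\omega|^{-2(m-1)/m}$, and apply (S)
with $\beta=l/m-1>p$. We obtain holomorphic $m$-canonical forms $\omega_i$ on
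$Z_0$ with
\[
\omega=\sum t_i\omega_i,\qquad
\int_{Z_0}|\omega_i/\omega|^2\,|t|^2\,\mu<\infty .
\]
Set $U_i=s_0^{l-1}g^*\omega_i$, so that $U=\sum s_iU_i$ over $Z_0$. On any
slice, the last integrand pulls back to
\[
|j^*U_i|^2\ |j^*U|^{-2(m-1)/m}\ |s|^{2-2l/m}.
\]
In local frames the last two factors are locally bounded below by a positive
constant, since $j^*U$ and $s$ are holomorphic. Thus $j^*U_i$ is locally $L^2$.
It follows that \emph{$j^*U_i$ extends holomorphically to $S$, for every slice.}

In particular, $\omega_i/\omega$ becomes a rational function on a slice. Taking
the trace shows that it is rational on $Z$. So $U_i$ is a rational section of
$mL_g+(l-1)A$.

Suppose that $U_i$ has a pole along a prime divisor $D$. Near a general point $x$
of $D$, the sheaf $L_g$ is generated by a nowhere zero $q$-form $\lambda$, and $g$
is a submersion off $D$. Choose a $q$-plane in $T_xX$, not contained in $T_xD$, on
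which $\lambda$ is nonzero. Take a $q$-dimensional subvariety that is smooth at
$x$ and tangent to this plane, and resolve its singularities. This gives a slice
on which $j^*U_i$ has a pole, a contradiction. \qed

\smallskip
{\bf Proof of Theorem~\ref{add}}: We may assume that $p=\dim Y>0$ and
$e=\kappa(L_{g_y})\ge0$. Take independent $\sigma_0,\dots,\sigma_p\in H^0(aL_f)$
defined over $k$, with ratios $t_i$. After modifications, $g$ is holomorphic and
the $t_i$ define a generically finite morphism $Y\ra\PP^p$. Let $A$ and
$s_0,\dots,s_p$ denote the pullbacks of $\mathcal O(1)$ and of the coordinates to
any space over $Y$. The quotients $\sigma_i/s_i$ glue to a nonzero section
$\theta\in H^0(X,aL_f-A)$.

Put $M=L_g-L_f$, $d=\dim Z-p$ and $l_0=m(p+1)$, with $m$ chosen as follows.
Let $Y_0$ be the open set over which $f$ is a submersion, and $X_0=f^{-1}(Y_0)$.
On $X_0$, the inclusion $L_g\subset f^*K_Y\otimes\Omega^d_{X/Y}$ makes $M$ a
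subbundle of $\Omega^d_{X/Y}$ outside codimension two. Hence
$M|_{X_y}=L_{g_y}$. As $y$ is general, flat base change extends the sections of
$mM|_{X_y}$ over a Zariski neighborhood of $y$. So, for some $m$, there are
rational sections $u_0,\dots,u_e$ of $mM$ whose poles do not dominate $Y$ and whose
restrictions to $X_y$ are independent. The $p+e$ functions
$t_1,\dots,t_p,u_1/u_0,\dots,u_e/u_0$ are then algebraically independent.

\smallskip
\emph{Division on a fiber power.} For $r\ge 1$, let $X_0^{(r)}$ be the $r$-fold
fiber product of $X_0$ over $Y_0$. Let $X_r$ be a resolution of its closure in
$X^r$ that leaves $X_0^{(r)}$ unchanged. The map $(g,\dots,g)$ induces a fibration
$g_r$ of $X_r$, since its general fibers are birational to products of fibers of
$g$. On $X_0^{(r)}$ we have
\[
L_{g_r}=K_Y+{\rm pr}_1^*M+\dots+{\rm pr}_r^*M .
\]
Fix a nonzero rational section $\omega$ of $mK_Y+l_0A$ on $Y$. Then
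\[
U_i=\omega\cdot{\rm pr}_1^*u_i\cdots{\rm pr}_r^*u_i
\]
is a rational section of $mL_{g_r}+l_0A$ whose poles lie over a proper subvariety
of $\PP^p$. So $Q(s)U_i$ is holomorphic for some nonzero homogeneous polynomial
$Q$. Applying Theorem~\ref{div} to $g_r$ a total of $\deg Q$ times, we find that
$U_i$ is a $\CC(t)$-linear combination of elements of $H^0(X_r,mL_{g_r}+l_0A)$.

\smallskip
\emph{Restriction to the diagonal.} Let $U\in H^0(X_r,mL_{g_r}+l_0A)$. Restrict it,
as a section of a line bundle, to the diagonal $X_0\subset X_0^{(r)}$. This gives
a rational section of
\[
N=m(L_f+rM)+l_0A .
\]
We claim that it is holomorphic on all of $X$.

It suffices to check this where $L_f$ and $L_g$ are subbundles. Near such a point,
Frobenius' theorem gives coordinates $(x',x'')$ on a polydisc $P'\times P''$ such
that $dx'=dx'_1\wedge\dots\wedge dx'_p$ generates $L_f$. Then $f$ depends only on
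$x'$. A generator of $L_g$ has the form $dx'\wedge\eta$, where $\eta(x',x'')$ is a
nowhere zero $d$-form in the differentials of $x''$. So $\eta$ represents a
generator of $M$. Trivialize $A$ on $P'$, and consider
\[
\Gamma:P'\times(P'')^r\ra X^r,\qquad
(x',x''_1,\dots,x''_r)\mapsto\big((x',x''_1),\dots,(x',x''_r)\big).
\]
Over $Y_0$ this is a local isomorphism to $X_0^{(r)}$, so it lifts meromorphically
to $X_r$. Hence $\Gamma^*U$ is a holomorphic tensor. With
$\eta_i=\eta(x',x''_i)$, it can be written
\[
\Gamma^*U=\psi\cdot(dx'\wedge\eta_1\wedge\dots\wedge\eta_r)^{\otimes m}.
\]
The form in parentheses has no zeros, so $\psi$ is holomorphic. In the frame
$(dx'\otimes\eta^{\otimes r})^{\otimes m}$ of $N$, the restriction of $U$ to the
diagonal has coefficient $\psi(x',x'',\dots,x'')$. This proves the claim.

\smallskip
\emph{Conclusion.} By the last two steps, each $\omega u_i^r$ is a
$\CC(t)$-linear combination of elements of $H^0(X,N)$. Take $r=a(p+2)+1$. Then
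\[
mrL_g=N+mA+m(p+2)(aL_f-A).
\]
So $H^0(X,mrL_g)$ contains $\theta^{m(p+2)}s_0^{m-1}s_i\,H^0(X,N)$ for
$i=0,\dots,p$. The field generated by the ratios of its elements thus contains
the $t_i$ and the ratios of sections of $N$. It therefore contains the
$(u_i/u_0)^r$, and $\kappa(L_g)\ge p+e$. \qed

\smallskip
When $g$ is the identity, we recover \cite[Theorems 3.4 and 3.5]{Lu}.

\begin{theorem}\label{zero}
If $f:X\ra Y$ is of general type, then $\kappa(X)\ge\dim Y+\kappa(X_y)$ for
general $y$. Consequently, manifolds of Kodaira dimension zero are special.
\end{theorem}

For the second assertion, note that $\kappa(X)=0$ gives $\kappa(X_y)\ge0$, and
hence $\dim Y=0$.

\section{The canonical special fibration}

\begin{theorem}\label{Main}
Every projective manifold $X$ has a unique fibration $c=c_X:X\dra C(X)$,
holomorphic and proper over the complement of a normal crossing divisor of $C(X)$,
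with the following properties.

{\rm (1)} Its general fiber is special.

{\rm (2)} Every special subvariety through a general point of $X$ lies in the
fiber through that point.

{\rm (3)} Its fibers have positive dimension unless $X$ is of general type.

{\rm (4)} No special orbifold subvariety of positive dimension passes through a
general point of $C(X)^\del$.

\noindent Moreover, $C(X)^\del$ is of general type, and so is every orbifold
subvariety through its general point.
\end{theorem}

The terms in (4) are recalled in the proof.

\smallskip
{\bf Proof}: Call a fibration of general type of $X$ \emph{maximal} if its base
has the largest possible dimension. Let $c:X\dra C$ be maximal. Lemma~\ref{hol}
provides the model of $C$ and the divisor $B$. The other assertions are birational
in $X$, so we modify $X$ over $B$ to make $c$ holomorphic.

Property (2) follows from Lemma~\ref{res}, applied to a resolution of the
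subvariety. If $\dim C=\dim X$, then $K_X=L_c$ is big, which gives (3). Two
fibrations satisfying (1) and (2) have the same fiber through a general point,
which gives uniqueness.

\smallskip
\emph{Proof of} (1). We show by induction on $\dim X$ that every maximal fibration
satisfies (1). By the preceding paragraph, this also shows that the maximal
fibration is unique. If $C$ is a point, $X$ is special by
Proposition~\ref{Bog}(I). Otherwise, let $y\in C$ be general. By induction, $X_y$
has a unique maximal fibration $b$. Let $d$ be the dimension of its base. We must
show that $d=0$.

The manifold $X_y$ is obtained from the generic fiber of $c$ over $k$ by the
extension of scalars $k(C)\simeq k(y)\subset\CC$. The group
$G={\rm Aut}(\CC/k(y))$ therefore acts on the scheme $X_y$. It permutes the
fibrations of general type and preserves their dimensions. By uniqueness, it
preserves each subspace
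\[
H^0(X_y,mL_b)\subset H^0\big(X_y,(\Omega^d_{X_y})^{\otimes m}\big).
\]
Such a subspace has a basis defined over $k(y)$. Indeed, its reduced echelon basis,
in coordinates defined over $k(y)$, is fixed by $G$, and $\CC^G=k(y)$. For suitable
$m$, this basis contains $d+1$ independent sections. Their ratios are the
restrictions of functions $z_1,\dots,z_d\in k(X)$.

Let $g:X\dra Z$ be the fibration given by the algebraic closure of
$k(C)(z_1,\dots,z_d)$ in $k(X)$. Then $\dim Z=\dim C+d$. Also $L_{g_y}=L_b$, since
both are generically spanned by $dz_1\wedge\dots\wedge dz_d$. By
Theorem~\ref{add}, $g$ is of general type. As $c$ is maximal, $d=0$.

\smallskip
\emph{Proof of} (4). The divisor $K_C+D^c$ is big by Proposition~\ref{Bog}(II), and
$D^c$ is supported in $B$. Let $\nu:W\ra C$ be a resolution of a subvariety of
dimension $d>0$ through a general point $y$. An orbifold subvariety is such a $W$
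with a divisor $\Delta=\sum(1-1/n_E)E$ of simple normal crossing support, inherited
from $C^\del$. There are two natural ways to inherit it. Since \cite{Lu} does not
single one out, we treat both:

(a) $\Delta$ is the orbifold divisor of the fibration that $c$ induces over $W$.

(b) $\nu$ is an orbifold morphism in the sense of \cite{Ca11}. That is,
$n_E\,{\rm ord}_E(\nu^*D)\ge m^c(D)$ for every prime divisor $E\subset W$ and every
component $D$ of $D^c$ containing $\nu(E)$.

Specialness of $(W,\Delta)$ is defined as for manifolds, using invariant line
subsheaves of the exterior powers of the orbifold cotangent bundle on an adapted
Galois cover. The $d$-th exterior power is the pullback of $K_W+\Delta$. So it is
enough to prove that $K_W+\Delta$ is big.

In case (a), let $V$ be a resolution of the component of $X\times_CW$ dominating
$W$. The fibration $V\ra W$ is of general type by Lemma~\ref{res}, and
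Proposition~\ref{Bog}(II) applies.

In case (b), put $p=\dim C$ and take independent
$\sigma_0,\dots,\sigma_p\in H^0(aL_c)$ defined over $k$. Regard them as rational
$a$-canonical forms on $C$. Construction $(*)$, applied to the identity of $C$ and
a family $\mathcal W\ra\Lambda$ with general fiber $W$, gives a nonzero map
$\rho:\nu^*K_C\ra K_W$; the construction did not use the general type hypothesis.
Since $y$ is general, $d+1$ of the rational $a$-canonical forms
$\rho^{\otimes a}(\sigma_j)$ are independent. It remains to bound their poles by
$a\Delta$.

Let $E\subset W$ be a prime divisor, and let $D_i=\{y_i=0\}$ be the components of
$D^c$ containing $\nu(E)$. If there are none, there is no pole along $E$.
Otherwise, put $m_i=m^c(D_i)$ and $e_i={\rm ord}_E(\nu^*D_i)$. As $W$ is a general
fiber, the reduced preimage of $D^c$ in $\mathcal W$ is, near a general point of
$E$, a smooth divisor $\{w=0\}$ transverse to $W$. There $\nu^*y_i$ is $w^{e_i}$
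times a unit. By Proposition~\ref{Bog}(II), $\sigma_j$ is locally a holomorphic
multiple of $\prod y_i^{\lceil a/m_i\rceil}\cdot\lambda^{\otimes a}$, where
$\lambda$ is a $p$-form with logarithmic poles along $\sum D_i$. The pullback of
$\lambda$ to $\mathcal W$ has at most a simple pole along $w=0$. So the pullback
of $\sigma_j$ has pole order at most
\[
a\Big(1-\sum_i e_i/m_i\Big)\ \le\ a\,(1-1/n_E).
\]
The contraction and restriction in $(*)$ preserve this bound. Hence $K_W+\Delta$ is
big. \qed

\smallskip
Rationally connected manifolds carry no nonzero covariant holomorphic tensors of
positive degree, so they are special. Manifolds of Kodaira dimension zero are
special by Theorem~\ref{zero}. Property (2) therefore shows that $c_X$ factors
through every rationally connected fibration of $X$ and, when $\kappa(X)\ge0$,
through its Iitaka fibration. Together with (3), this is the alternative in Mori's
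program stated in the introduction of \cite{Lu}.

\end{document}
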